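\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\E}{{\bf E\,}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\epsilon}
\def\Cov{{\bf Cov}}
\def\sgn{{\rm sgn}}
\def\one{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Monotone Threshold Circuits on Random Inputs]
{Shallow Monotone Threshold Circuits Cannot Approximate
Recursive Majority or Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Kalai and Schramm (1999) conjectured that small bounded-depth
circuits of weighted majority gates with nonnegative weights are stable
under noise. This predicts that such circuits cannot approximate recursive
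majority, or the crossing event of critical percolation, on uniformly random
inputs. We prove both predictions. A circuit of depth $d$ and size $M\ge n$
has correlation at most $(\log M)^{O(d)}n^{-\beta}$ with the recursive
majority of $n$ bits, where $\beta=\log_3(2/\sqrt3)$. Simple majority attains
the exponent $\beta$, and the power of $\log M$ has the correct order.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Yao \cite{Yao} and H{\aa}stad and Goldmann \cite{HG} proved that
bounded-depth circuits of weighted majority gates with nonnegative weights
need exponential size to evaluate AND/OR trees. Benjamini, Kalai and Schramm
\cite[\S7.2]{BKS} proposed a probabilistic explanation: such a circuit, if it
has size $M$, should be stable under noise whose rate is an inverse power of
$\log M$. See also Kalai \cite{Ka}. Recursive majority and percolation
crossings are decorrelated by polynomially small noise \cite{BKS,SS}, so the
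conjecture predicts that small shallow circuits cannot even {\em approximate}
these functions under the uniform measure. This does not follow from
\cite{Yao,HG}, where the hard inputs are far from typical. We establish both
predictions directly, without deciding the conjecture.

Bits take the values $\pm1$, with $1$ standing for ``true''. A {\em gate}
with inputs $y_\nu$ outputs $1$ if $\sum_\nu w_\nu y_\nu\ge t$ and $-1$
otherwise; the weights $w_\nu\ge0$ and the threshold $t$ are arbitrary real
numbers. The {\em size} of a circuit is the number of its gates plus the
number of variables it reads. Let $\cC(d,M)$ be the class of functions
computed by circuits of depth at most $d$ and size at most $M$, where
constants and variables have depth $0$. This class is closed under replacing
variables by constants or by other variables. Throughout, $X$ denotes a
uniformly random input, and $c,C$ are positive absolute constants that may
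change from line to line.

Recursive majority $f_h$ is the function of $3^h$ bits defined as follows:
$f_0(x)=x$, and $f_{h+1}$ is the majority of three copies of $f_h$ on disjoint
sets of variables.

\begin{theorem}\label{main}
Let $h,d\ge1$ and $M\ge n=3^h$. Then every $g\in\cC(d,M)$ satisfies
\be\label{corr}
\E\bigl[f_h(X)g(X)\bigr]\le(\log M)^{Cd}\,n^{-\beta},
\qquad \beta=\log_3(2/\sqrt3)=0.1309\ldots
\ee
\end{theorem}

In particular, a fixed advantage over a coin toss requires size
$\exp(n^{c/d})$ in bounded depth $d$, and depth $c\log n/\log\log n$ in
polynomial size.

Realize the triangular lattice as $\Z^2$, with edges in the directions
$(1,0)$, $(0,1)$ and $(1,-1)$, and let $\Lambda_R=[-R,R]^2\cap\Z^2$. For
$x\in\{-1,1\}^{\Lambda_R}$, put $\chi_R(x)=1$ if a path of sites with value
$1$ joins the left and right sides of $\Lambda_R$, and $\chi_R(x)=-1$
otherwise. Here the uniform measure is critical site percolation.

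\begin{theorem}\label{perc}
There is an absolute constant $\eps_0>0$ such that for $d\ge1$, $M\ge3$ and
integer $R\ge(\log M)^{Cd}$, every $g\in\cC(d,M)$ satisfies
$$
\P\bigl(g(X)\ne\chi_R(X)\bigr)\ge\eps_0 .
$$
\end{theorem}

Both theorems rest on a reduction from worst-case inputs to random inputs that
uses no negations. A {\em formula of depth $\ell$} is a complete binary tree
of height $\ell$, with AND or OR at each inner vertex and one of the variables
$z_1,z_2,\ldots$ at each leaf. A {\em template} $\tau$ for a function $f$
assigns to each variable of $f$ a constant or one of the $z_i$, and so turns
each $z$ into an input $\tau(z)$ of $f$. We say that a random template
{\em hides the formula $T$ in $f$ at cost $K$} if for every $z$,
\be\label{hide}
f(\tau(z))=T(z)\ \mbox{ almost surely,}\qquad\mbox{and}\qquad
\E L_z(X)^2\le K,
\ee
where $L_z$ is the density of $\tau(z)$ with respect to the uniform measure.
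We will see that every formula of depth $\ell$ can be hidden in $f_{11\ell}$
at cost $5$, and in $\chi_R$ at bounded cost once $R\ge C^{\ell+1}$.

The cost is controlled by a randomization resembling the one that Peres \cite{Pe} used for a
single gate. He made the set of flipped bits one of $m$ exchangeable blocks,
so that its effect became an average with fluctuations of order $m^{-1/2}$. We
put a template in one of several interchangeable pivotal positions, so that
its density becomes an average. The resulting drop in the second moment pays
for the next gate of the formula.

The bound (\ref{corr}) is sharp apart from the value of $C$. To see this, let
$S=\sum_iX_i$. If all inputs of $f_h$ are independent with mean $u$, then the
mean of $f_h$ is the $h$-th iterate of $u\mapsto(3u-u^3)/2$. This polynomial
has linear coefficient $(3/2)^h$ and nonpositive cubic coefficient. Since
$S^3=(3n-2)S+6\sum_{i<j<l}X_iX_jX_l$, we get $\E[f_hS]=(3/2)^h$ and
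$\E[f_hS^3]\le3n\,\E[f_hS]$. Now $\psi=\E[f_h\mid S]$ is an odd nondecreasing
function of $S$, so H\"older's inequality gives
\be\label{maj}
\E[f_h\,\sgn\,S]=\E|\psi|\ge\frac{(\E[\psi S])^{3/2}}{(\E[\psi S^3])^{1/2}}
\ge\frac{(3/4)^{h/2}}{\sqrt3}=\frac{n^{-\beta}}{\sqrt3}\,.
\ee
Next, $f_s$ is an OR of $3^{2^s-1}$ ANDs. Hence for $d\ge3$ and large
$M\ge n^2$, a circuit in $\cC(d,M)$ can evaluate at least
$\min\{h,\,cd\log\log M\}$ of the lowest levels of $f_h$ exactly, and then
take the simple majority of the results. By (\ref{maj}), its correlation with
$f_h$ is at least $3^{-1/2}\min\{1,(\log M)^{cd}n^{-\beta}\}$.

\section{Proof of Theorem \ref{main}}

We first find a formula on which shallow circuits fail for certain nonuniform
inputs. We then hide it in $f_h$, which gives a constant error under the
uniform measure, and finally amplify that error.

\medskip
\noindent{\bf A hard formula.}
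Fix $M\ge3$, let $k$ be the least power of $2$ with $k\ge100\log M$, and put
$\delta=2^{-k/2}$. Then $k\ge128$ and
\be\label{param}
k\delta\le\frac1{8M}\,,\qquad 2^{-k}+Me^{-k/16}\le\frac1{4M}\,.
\ee
We claim that for each $d\ge0$ there are a formula $T$ of depth
$\ell(d,M)=2+4d\log_2k$ and random inputs $Y^+,Y^-$, with $T(Y^\pm)=\pm1$
almost surely, such that
\be\label{hard}
\P\bigl(g(Y^+)=1\bigr)\le\P\bigl(g(Y^-)=1\bigr)+\delta
\qquad\mbox{for all }g\in\cC(d,M).
\ee
This is a version of the bounds of \cite{Yao,HG}; we prove it in order to have
uniformity in $d$. For $d=0$, take $T=(z_1\wedge z_2)\vee(z_3\wedge z_4)$,
with $Y^+$ uniform on $\pm(1,1,-1,-1)$ and $Y^-$ uniform on $\pm(1,-1,1,-1)$.

Assume the claim for $d$. Arrange $k^2$ copies of $T$, on disjoint variables,
in a $k\times k$ array. Let $T'$ be the AND over rows of the OR within each
row. To form $V^+$, fill a uniformly chosen column with independent copies of
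$Y^+$ and set all other variables to $-1$. To form $V^-$, fill a uniformly
chosen row with independent copies of $Y^-$ and set all other variables to
$1$. Then $T'(V^\pm)=\pm1$. We show that every $g\in\cC(d+1,M)$ satisfies
\be\label{either}
\P\bigl(g(V^+)=1\bigr)\le\tfrac12\qquad\mbox{or}\qquad
\P\bigl(g(V^-)=-1\bigr)\le\tfrac12 .
\ee

Suppose that both inequalities fail. Let $U$ be the input in which all $k^2$
cells hold independent copies of $Y^-$. If $g(U)=1$, then $g$ also equals $1$
on each of the $k$ inputs obtained by keeping one row of $U$ and raising all
other variables to $1$. These inputs are independent, and the average of their
laws is the law of $V^-$. The inequality of arithmetic and geometric means
yields
\be\label{rows}
\P\bigl(g(U)=1\bigr)\le2^{-k}.
\ee
Write $g=1$ if and only if $\sum_\nu w_\nu g_\nu\ge t$, with $w_\nu\ge0$ and
at most $M$ functions $g_\nu\in\cC(d,M)$. Put $p_\nu=\P(g_\nu(V^+)=1)$. Let
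$U_j$ be obtained by keeping column $j$ of $U$ and lowering all other
variables to $-1$. Applying (\ref{hard}) to one cell at a time, with the other
cells fixed, we find that the average over $j$ of $\P(g_\nu(U_j)=1)$ is at
least $p_\nu-k\delta$. The $U_j$ are independent and lie below $U$, so by
(\ref{param}),
\be\label{cols}
\P\bigl(g_\nu(U)=-1\bigr)\le e^{-kp_\nu/2}
\qquad\mbox{if }p_\nu>\frac1{4M}\,.
\ee
Consider the events
\begin{align*}
A&=\bigl\{g(V^+)=1,\mbox{ and }g_\nu(V^+)=-1\mbox{ whenever }
p_\nu\le1/(4M)\bigr\},\\
B&=\bigl\{g(U)=-1,\mbox{ and }g_\nu(U)=1\mbox{ whenever }p_\nu\ge1/8\bigr\}.
\end{align*}
We have $\P(A)\ge1/4$, while (\ref{param}), (\ref{rows}) and (\ref{cols}) give
$\P(B^c)\le1/(4M)$. Moreover, for every $\nu$,
\be\label{compare}
\P\bigl(g_\nu(V^+)=1\mid A\bigr)\le\P\bigl(g_\nu(U)=1\mid B\bigr).
\ee
Indeed, there are three cases.\newline
{\bf (i)} If $p_\nu\le1/(4M)$, the left side is $0$.\newline
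{\bf (ii)} If $p_\nu\ge1/8$, the right side is $1$.\newline
{\bf (iii)} Otherwise, the left side is at most $4p_\nu$. By concavity,
$1-e^{-kp/2}\ge5p$ for $0\le p\le1/8$, so the right side is at least
$5p_\nu-\P(B^c)\ge4p_\nu$.

Since the weights are nonnegative, (\ref{compare}) leads to the contradiction
$$
t\le\E\Bigl[\sum_\nu w_\nu g_\nu(V^+)\Bigm|A\Bigr]
\le\E\Bigl[\sum_\nu w_\nu g_\nu(U)\Bigm|B\Bigr]<t ,
$$
and (\ref{either}) follows.

Now take a $k\times k$ array of copies of $T'$, and let $T''$ be the OR over
rows of the AND within each row. Its depth is $\ell(d+1,M)$. To form $W^+$,
fill a uniformly chosen row with independent copies of $V^+$ and put $-1$
elsewhere. To form $W^-$, fill a uniformly chosen column with independent
copies of $V^-$ and put $1$ elsewhere. Then $T''(W^\pm)=\pm1$.

Given $g\in\cC(d+1,M)$, let $g_{ij}$ be the function of cell $(i,j)$ obtained
by setting the rest of row $i$ to $1$ and all other rows to $-1$. Color this
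cell red if $g_{ij}$ satisfies the first inequality in (\ref{either}), and
blue otherwise. Let row $i$ have $r_i$ red cells and column $j$ have $b_j$
blue cells. If $W^+$ uses row $i$ and $g(W^+)=1$, then by monotonicity each
$g_{ij}$ in that row equals $1$ on its cell. If $W^-$ uses column $j$ and
$g(W^-)=-1$, then each $g_{ij}$ in that column equals $-1$ on its cell. Hence
$$
\P\bigl(g(W^+)=1\bigr)\le u:=\frac1k\sum_i2^{-r_i},\qquad
\P\bigl(g(W^-)=-1\bigr)\le v:=\frac1k\sum_j2^{-b_j}.
$$
It suffices to check that $u+v\le1+\delta$. This is clear if all $r_i\ge k/2$,
or if all $b_j\ge k/2$. Otherwise some row is more than half blue and some
column is more than half red, so $u,v\le3/4$. If both $u$ and $v$ exceeded
$1/4$, then more than $k/8$ rows would have $r_i\le2$ and more than $k/8$
columns would have $b_j\le2$. Five such rows and five such columns would meet
in $25$ cells, with at most $10$ of each color, which is absurd. So $u+v\le1$
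in this case, and the induction for (\ref{hard}) is complete.

Suppose that the formula $T$ in (\ref{hard}) is hidden in a function $f$ at
cost $K$, and let $g\in\cC(d,M)$. For each $z$, Cauchy--Schwarz and
(\ref{hide}) give
\be\label{cs}
\P\bigl(g(\tau(z))\ne T(z)\bigr)=\E\bigl[L_z\one_{\{g\ne f\}}\bigr]
\le\sqrt{K\,\P(g\ne f)}\,.
\ee
For each fixed $\tau$, the function $g\circ\tau$ belongs to $\cC(d,M)$, so by
(\ref{hard}) its error probabilities on $Y^+$ and $Y^-$ add up to at least
$1-\delta$. Averaging over $\tau$, we obtain
\be\label{mild}
\P\bigl(g(X)\ne f(X)\bigr)\ge\frac{(1-\delta)^2}{4K}\ge\frac1{5K}\,.
\ee

\medskip
\noindent{\bf Hiding a formula.}
Let $\mu_\pm$ be the uniform measure on $\{f_h=\pm1\}$; each of these sets is
half of the cube. Suppose that $\tau$ hides $T$ in $f_h$ at cost $K$. Order
the three subtrees of $f_{h+1}$ uniformly at random. Put $\tau$ in the first,
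and put constants, sampled independently from $\mu_+$ and $\mu_-$, in the
second and third. The first subtree is then pivotal, so the new template still
computes $T$.

Fix $z$, write $X=(X^1,X^2,X^3)$ according to the subtrees, and let $I_j$ be
the indicator of $\{f_h(X^j)=T(z)\}$. The new density is
$$
L'_z=\frac23\sum_{(i,j,l)}L_z(X^i)\,I_j\,(1-I_l),
$$
where the sum is over the permutations of $(1,2,3)$. Since
$L_z(X^i)=L_z(X^i)I_i$, terms with different $l$ have disjoint supports. The
two terms with a given $l$ correspond to two exchangeable positions of $\tau$,
and their product has mean $1/2$, whatever the value of $K$. Therefore
\be\label{contract}
\E(L'_z)^2=3\cdot\frac49\cdot\frac12\,
\E\bigl(L_z(X^1)I_2+L_z(X^2)I_1\bigr)^2\le\frac23(K+2)=4+\frac23(K-4).
\ee

If $T_1$ and $T_2$ are hidden in $f_h$ at cost $5$, put independent templates
for them in the first two subtrees of $f_{h+1}$. Filling the third subtree
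from $\mu_-$ hides $T_1\wedge T_2$, and filling it from $\mu_+$ hides
$T_1\vee T_2$. In both cases the cost is $5\cdot5\cdot2=50$. Ten applications
of (\ref{contract}) lower it to $4+46(2/3)^{10}<5$, and further applications
keep it below $5$. A single variable is hidden in $f_0$ at cost $2$. By
induction, every formula of depth $\ell$ is hidden in $f_h$ at cost $5$ for
all $h\ge11\ell$. Thus (\ref{mild}) yields
\be\label{constant}
\P\bigl(g(X)\ne f_h(X)\bigr)\ge\frac1{25}
\qquad\mbox{for }g\in\cC(d,M)\mbox{ and }h\ge11\,\ell(d,M).
\ee

\medskip
\noindent{\bf Amplification.}
Let $h,d,M,n$ be as in the theorem, and put
\be\label{hone}
h_1=11\,\ell(d+1,201M^3)\le Cd\log\log M .
\ee
From now on $\mu_\pm$ refer to $f_{h_1}$. We claim that there are probability
measures $H_+\le50\mu_+$ and $H_-\le50\mu_-$ with
\be\label{core}
\int g\,dH_+-\int g\,dH_-\le\frac1n\qquad\mbox{for all }g\in\cC(d,M).
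\ee
If not, the minimax theorem provides a convex combination $\bar g$ of
functions in $\cC(d,M)$ such that $a_+-a_->1/n$, where
$$
a_+=\min_{H_+}\int\bar g\,dH_+,\qquad a_-=\max_{H_-}\int\bar g\,dH_- .
$$
Then $\mu_+(\bar g<a_+)<1/50$, since otherwise $\mu_+$ conditioned on this set
would be an allowed choice of $H_+$. Likewise $\mu_-(\bar g>a_-)<1/50$. Sample
$200n^2$ functions independently from the convex combination, and use one more
gate to compare their average with $(a_++a_-)/2$. By Chebyshev's inequality,
at each input outside the two exceptional sets the result differs from
$f_{h_1}$ with probability at most $1/50$. So some function in
$\cC(d+1,201M^3)$ has error less than $1/25$. This contradicts
(\ref{constant}) and proves (\ref{core}).

By (\ref{hone}) and the identity $(3/4)^{h/2}=n^{-\beta}$, the bound
(\ref{corr}) is trivial if $h\le h_1$. Assume that $h_0=h-h_1>0$. Split the
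variables into the $3^{h_0}$ subtrees of height $h_1$, and generate $X$ as
follows. Independently for each subtree $i$, choose a uniform sign $\xi_i$,
and independently mark the subtree with probability $1/50$. Fill it from
$H_{\xi_i}$ if it is marked, and from $(50\mu_{\xi_i}-H_{\xi_i})/49$ if it is
not. Then $X$ is uniform and $f_h(X)=f_{h_0}(\xi)$.

Let $\cF$ be the $\sigma$-field generated by the set $J$ of marked subtrees
and the contents of the unmarked ones. Given $\cF$, the signs
$(\xi_i)_{i\in J}$ are independent and uniform. For $g\in\cC(d,M)$, put
$\gamma(\xi)=\E[g(X)\mid\cF,\xi]$. Apply (\ref{core}) in one marked subtree,
with all other subtrees fixed. This shows that
$\gamma(\xi)-\frac1{2n}\sum_{i\in J}\xi_i$ is nonincreasing in each $\xi_i$
with $i\in J$. Since $f_{h_0}$ is nondecreasing, Harris' inequality gives
$$
\Cov\bigl(f_{h_0}(\xi),\gamma(\xi)\mid\cF\bigr)
\le\frac1{2n}\,\Cov\Bigl(f_{h_0}(\xi),\sum_{i\in J}\xi_i\Bigm|\cF\Bigr)
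\le n^{-1/2}.
$$
As $|\gamma|\le1$, it follows that
\be\label{stab}
\E[f_hg]\le n^{-1/2}+
\Bigl(\E\bigl[\E(f_{h_0}(\xi)\mid\cF)^2\bigr]\Bigr)^{1/2}.
\ee
The last expectation equals $\E[f_{h_0}(\xi)f_{h_0}(\xi')]$, where $\xi'$ is
obtained by resampling the signs in $J$. The pairs $(\xi_i,\xi'_i)$ are
independent, with correlation $\rho_0=49/50$. The majority of three bits is
$(x_1+x_2+x_3-x_1x_2x_3)/2$, so this expectation is $\rho_{h_0}$, where
$$
\rho_{j+1}=\frac34\,\rho_j\Bigl(1+\frac{\rho_j^2}3\Bigr).
$$
The $\rho_j$ decrease geometrically, with ratio at most $(3+\rho_0^2)/4<1$.
Hence $\prod_j(1+\rho_j^2/3)$ converges and $\rho_{h_0}\le C(3/4)^{h_0}$.
Inserting this in (\ref{stab}) gives $\E[f_hg]\le C(4/3)^{h_1/2}n^{-\beta}$,
and (\ref{corr}) follows from (\ref{hone}).
\qed

\section{Proof of Theorem \ref{perc}}

In view of (\ref{mild}), it suffices to hide every formula of depth $\ell$ in
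$\chi_R$, for all $R\ge C^{\ell+1}$, at a cost bounded by an absolute
constant. All radii below are at least $r_0$, a fixed large multiple of $8$.

The box $\Lambda_r$ has four {\em ports}: the squares of side $r/4$ that lie
inside it, against the middle of its four sides. For example, the left port
consists of the sites in $[-r,-3r/4]\times[-r/8,r/8]$. The left and right
ports have sign $1$, and the top and bottom ports have sign $-1$. Ports of
translated boxes are defined by translation. A {\em wire} of sign $b$ is a
connected set of sites with value $b$. It is {\em attached} to a port if it
contains both a horizontal and a vertical crossing of that port. By planarity,
two wires attached to the same port intersect.

Call a random template on $\Lambda_r$ {\em good} for a formula $T$ if:\newline
{\bf (i)} for every $z$, the configuration $\tau(z)$ almost surely has a wire
of sign $T(z)$ attached to both ports of that sign;\newline
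{\bf (ii)} sites in ports receive constants, and changing such a constant to
the sign of its port does not decrease the probability of the template.

Condition (i) implies that $\chi_r(\tau(z))=T(z)$. The cost of a good template
is defined as in (\ref{hide}).

We build larger templates by conditioning. Take disjoint boxes inside a large
box, avoiding its ports. Fill them with independent good templates, and fill
the remaining sites with independent uniform constants; call this law $\Q$.
An event $G$ is {\em admissible} if it depends on the small boxes only through
their ports, and if it is preserved when a site in any port, small or large,
is changed to the sign of that port. Such an event is determined by the
template and does not involve $z$. Order the two values at each port site so
that the sign of the port is the larger. By (ii), the joint density of the
sites in the small ports is nondecreasing, so Harris' inequality gives
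$\Q(G)\ge\P(G)$. Under $\Q(\,\cdot\mid G)$, the density of $\tau(z)$ is
therefore at most
\be\label{glue}
\frac{\one_G}{\P(G)}\prod_i L_z^{(i)},
\ee
where $L_z^{(i)}$ are the densities in the small boxes. The conditioned
template satisfies (ii) for the large box, because under $\Q$ the large ports
are filled uniformly and independently of the rest.

\medskip
\noindent{\bf Adding a gate.}
Place good templates for $T_1$ and $T_2$, of cost $K$, in
$B_1=(-2r,0)+\Lambda_r$ and $B_2=(2r,0)+\Lambda_r$, inside $\Lambda_{8r}$. Let
$D_+$ consist of the six ports of sign $1$, together with the part of
$[-8r,8r]\times[-r/8,r/8]$ outside $B_1\cup B_2$. Let $D_-$ consist of the six
ports of sign $-1$, together with the sites $(x,y)$ satisfying $|x|\le3r$ and
$r<|y|\le8r$. These two sets are disjoint.

Let $G$ be the event that the following five wires exist. Three have sign $1$
and lie in $D_+$. They are attached, respectively, to the left ports of
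$\Lambda_{8r}$ and $B_1$, to the facing ports of $B_1$ and $B_2$, and to the
right ports of $B_2$ and $\Lambda_{8r}$. The other two have sign $-1$ and lie
in $D_-$. One is attached to all three top ports, and the other to all three
bottom ports.

The event $G$ is admissible, and $\P(G)\ge c$ by the Russo--Seymour--Welsh
theorem and Harris' inequality. On $G$, wires of sign $1$ through both small
boxes join the large left and right ports, while a wire of sign $-1$ through
either small box joins the large top and bottom ports. Conditioning on $G$
thus gives a good template for $T_1\wedge T_2$. By (\ref{glue}), its cost is
at most $C_0K^2$ for an absolute constant $C_0\ge1$. Reflecting the layout in
the diagonal and reversing the signs of the wires does the same for
$T_1\vee T_2$.

\medskip
\noindent{\bf Lowering the cost.}
Let $R\ge100r$ and $\Gamma=\{v\in10r\Z^2:|v|_\infty\le R/8\}$. For
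$v\in\Gamma$, let $G_v$ be the event that each port of $v+\Lambda_r$ is joined
to the corresponding port of $\Lambda_R$ by a wire of their common sign,
attached to both, which contains no other sites of $v+\Lambda_r$ or of the
ports of $\Lambda_R$. This event is admissible.

Let $\alpha(r,R)$ be the probability that $\Lambda_R\setminus\Lambda_r$ is
crossed by four disjoint arms of alternating signs. We use the following
standard facts; see Kesten \cite{Ke}, Nolin \cite[\S4]{No} and \cite{GS}.
Changing either radius by a bounded factor changes $\alpha$ by at most a
bounded factor, and for $r\le s\le R$,
\be\label{arms}
\alpha(r,s)\,\alpha(s,R)\le C\alpha(r,R),\qquad
\alpha(s,R)\ge c\,(s/R)^{3/2}.
\ee
The second bound holds since the four-arm exponent is $5/4$ \cite{SW}. Also,
at the price of a constant factor, the arms can be required to be well
separated and to land on the middle parts of the four sides of both
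boundaries, and can then be extended along prescribed disjoint corridors of
comparable scale. Applying this in $v+(\Lambda_{R/4}\setminus\Lambda_{2r})$,
with corridors leading to the ports, gives
\be\label{land}
\P(G_v)\ge c\,\alpha(r,R).
\ee

Given a good template of cost $K$ on $\Lambda_r$, choose $v\in\Gamma$
uniformly, place the template in $v+\Lambda_r$, and for that $v$ condition on
$G_v$. The result is a good template on $\Lambda_R$ for the same formula. Fix
$z$, and let $L^v$ be the density $L_z$ evaluated on $v+\Lambda_r$. By
(\ref{glue}) and (\ref{land}), the new density is at most
\be\label{aver}
\frac{C}{|\Gamma|\,\alpha(r,R)}\sum_{v\in\Gamma}\one_{G_v}L^v .
\ee
The event $G_v$ forces four alternating arms across
$v+(\Lambda_{R/2}\setminus\Lambda_r)$, and the existence of these arms is
independent of $L^v$. Hence
$$
\E\bigl[\one_{G_v}(L^v)^2\bigr]\le CK\alpha(r,R).
$$
If $v\ne w$ and $s=|v-w|_\infty$, then $G_v\cap G_w$ forces four alternating
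arms across each of
$$
v+(\Lambda_{s/3}\setminus\Lambda_r),\qquad
w+(\Lambda_{s/3}\setminus\Lambda_r),\qquad
v+(\Lambda_{R/2}\setminus\Lambda_{2s}),
$$
where the third annulus is omitted if it is empty. These annuli and the two
small boxes are pairwise disjoint, and $\E L^v=\E L^w=1$. So by (\ref{arms}),
$$
\E\bigl[\one_{G_v}\one_{G_w}L^vL^w\bigr]\le C\alpha(r,s)^2\alpha(s,R)
\le C\,\frac{\alpha(r,R)^2}{\alpha(s,R)}\le C\alpha(r,R)^2(R/s)^{3/2}.
$$
As in (\ref{contract}), the cross terms do not involve $K$. Since $3/2<2$, the
average of $(R/s)^{3/2}$ over distinct $v,w\in\Gamma$ is bounded. Also
$|\Gamma|\,\alpha(r,R)\ge c\sqrt{R/r}$. Squaring (\ref{aver}), we conclude
that for an absolute constant $C_1$ the new cost is at most
\be\label{contract2}
C_1\bigl(1+K\sqrt{r/R}\,\bigr).
\ee

To start the induction, put a variable $z_i$ at the origin of $\Lambda_{r_0}$.
Put $-1$ on the rest of the vertical axis and on the top and bottom ports, and
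put $1$ at all other sites. This template is good for $z_i$ and has cost
$2^{|\Lambda_{r_0}|}$. Let $K=\max\{2^{|\Lambda_{r_0}|},2C_1\}$, and choose an
integer $\lambda\ge100$ with $C_0K^2\le\sqrt\lambda$. Adding a gate, and then
applying (\ref{contract2}) with ratio $\lambda$ between the radii, returns the
cost to at most $K$. So every formula of depth $\ell$ has a good template of
cost $K$ on the box of radius $r_0(8\lambda)^\ell$. One more use of
(\ref{contract2}) hides it in $\chi_R$ at cost $K$, for every
$R\ge\lambda r_0(8\lambda)^\ell$. Taking $\ell=\ell(d,M)\le Cd\log\log M$ and
applying (\ref{mild}) proves the theorem, with $\eps_0=1/(5K)$.
\qed

\medskip

\noindent{\bf Remarks.}

\noindent{\bf 1.} The proofs borrow
from several sources. The induction for (\ref{hard}) is a variant of the
method of \cite{Yao,HG}. The claim (\ref{core}) is a one-sided form of
Impagliazzo's hard-core lemma, with the minimax proof due to Nisan \cite{Im}.
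The passage to (\ref{stab}) follows O'Donnell \cite{OD}, whose hardness
amplification was used in a monotone setting by Rossman \cite{Ro}. Random
projections are central to the average-case depth hierarchy theorem of
\cite{RST}, and the treatment of the cross terms in (\ref{aver}) is the usual
second moment estimate for pivotal boxes \cite{GS}. The new ingredient is the
construction of templates whose cost does not grow with the formula.

\noindent{\bf 2.} The closest earlier lower bound under a product measure that
we know of is due to Rossman \cite{Ro}. It applies to monotone formulas of
polynomial size, and hence to monotone majority circuits of polynomial size
and bounded depth. It does not reach exponential size, and it cannot apply to
$f_h$, which itself has a monotone formula of polynomial size.

\noindent{\bf 3.} If the circuit may also contain $s$ negation gates, then
(\ref{corr}) holds with an extra factor $(s+1)2^s$, by an argument from
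\cite{Ro}. Couple the uniform measures on $\{f_h=\pm1\}$ so that $X^-\le X^+$.
Then $\E[f_hg]\le\P(g(X^-)\ne g(X^+))$, with equality for monotone $g$. Fix the
outputs of the negations in all possible ways, and read the circuit at its
output or at the input of a negation. If none of these $(s+1)2^s$ monotone
circuits separates $X^-$ from $X^+$, then neither does the original one. So
for bounded depth and polynomial size, $(\beta-\eps)\log_2n$ negations do not
help to approximate $f_h$.

\noindent{\bf 4.} The estimate (\ref{cs}) does not use monotonicity of $g$.
Suppose that threshold circuits of polynomial size and bounded depth, with
weights of either sign, agree with $f_h$ on $99\%$ of the inputs. Then a
majority vote over independent templates evaluates any formula of logarithmic
depth exactly, and so $\mathrm{TC}^0=\mathrm{NC}^1$ (nonuniformly).

\noindent{\bf 5.} Theorem \ref{perc} gives only a constant error. Does the
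correlation of $\chi_R$ with monotone threshold circuits of polynomial size
and bounded depth tend to zero? We also do not know whether every function in
$\cC(d,M)$ is stable under noise of rate $(\log M)^{-a}$ for some $a$
depending only on $d$.

\end{document}
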